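\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dia}{\blacklozenge}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ex}{\mathrm{ex}}
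\newcommand{\dn}{{\downarrow}}
\newcommand{\KK}{\models_{\mathrm{K}}}
\newcommand{\SH}{\models_{\mathrm{Sh}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Col}{Col}

\title{The Limits of Two-dimensional Kripke Semantics:\\
Prime Filters, Second-order Logic, and Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-dimensional Kripke semantics interprets intuitionistic (modal) proofs in presheaf categories. We show that its consequence relation is equivalent to that of full second-order logic. Hence the prime filter representation of Heyting algebras cannot be categorified, and no effective set of extra rules restores completeness. Even its compactness form holds only if there is an extendible cardinal, and it then does. We go on to find the representation theorems that are true. Every small bicartesian closed category with adjoint modalities embeds fully in a quasitopos, obtained by gluing a sheaf topos to a Heyting algebra. It embeds fully in a Grothendieck topos exactly when certain squares are pullbacks. The same construction determines the structure of Kavvos's stable semantics, and of all cartesian closed many-sorted varieties.

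\medskip\noindent
\emph{Keywords:} intuitionistic modal logic, Kripke semantics, presheaves, bicartesian closed categories, second-order logic, extensive categories, Artin gluing, algebraic theories
\end{abstract}

\section{Introduction}

Kripke semantics has a proof-relevant form. The poset of worlds becomes a small category $\WW$, the accessibility relation becomes a profunctor, and a formula denotes a functor $\WW\to\Set$ that gives the proofs available at each world. Kavvos \cite{K1} calls this \emph{two-dimensional Kripke semantics}. Its models are the presheaf categories with an adjunction $\dia\dashv\Box$, which are the usual models of modal type theories.

In one dimension, completeness rests on a representation theorem: prime filters embed each Heyting algebra in the upper sets of a poset. In a sequel \cite{K2}, Kavvos looks for a form of this argument that also works for proofs. He obtains one by changing the semantics. His \emph{stable semantics} uses product-preserving presheaves, in which disjunction is no longer computed world by world. This leaves open whether the change was necessary. It also leaves open what exactly separates the stable semantics from sheaves, and what its distributivity assumption means for an algebraic theory \cite[\S5]{K2}. This paper answers these three questions.

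\subsection*{Completeness}

Without sums, the Yoneda embedding shows that presheaves are complete for every equational theory \cite{Scott}, with or without modalities \cite[\S2]{K2}. The same holds for dependent type theory without finite sums \cite{AR}. With sums there can be no \emph{full} embedding in general, since $1+1\cong1$ in a Heyting algebra. But completeness for equations needs only a \emph{faithful} structure-preserving functor into a presheaf category. If such functors fail to exist, one might still hope to axiomatise the additional laws that presheaves obey.

We show that neither is possible. Equational consequence in two-dimensional Kripke models and consequence in full second-order logic translate into each other (Theorem~\ref{thm:sol}). There is a single theory, with three operations and three equations, whose Kripke consequences are as complex as second-order validity (Theorem~\ref{thm:fixed}). Restricting the class of frames does not help. We also locate the failure exactly: it occurs when sums are combined with either $\to$ or $\Box$, and for no other choice of connectives (Theorem~\ref{thm:fragments}).

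\subsection*{Compactness}

The prime filter theorem can be read as a passage from local to global: finite distributive lattices are lattices of sets, and therefore all of them are. The corresponding statement in two dimensions is that a bicartesian closed category has a faithful presheaf representation whenever its subcategories of size less than $\kappa$ do. For uncountable regular $\kappa$, we prove that this holds if and only if there is an extendible cardinal at most $\kappa$ (Theorem~\ref{thm:extendible}). Categorification thus turns a weak choice principle into a large cardinal axiom.

\subsection*{Stable semantics and sheaves}

The positive results come from separating two kinds of information in a model. One is how its proofs behave under case analysis, and this is recorded by a sheaf topos. The other is which formulas entail which, and this is recorded by a Heyting algebra.

The two-dimensional stable semantics is exactly the fibre product of these two over the truth values of the topos (Theorem~\ref{thm:structure}). This description applies to every cartesian closed many-sorted variety, extending a theorem of Johnstone \cite{J90} for a single sort. Replacing the fibre product by a gluing gives a quasitopos, in which an arbitrary model of intuitionistic modal proofs embeds fully, with all its structure (Theorem~\ref{thm:embedding}). From this we read off which models embed fully in a Grothendieck topos (Theorem~\ref{thm:topos}). In particular, sheaf consequence is recursively enumerable, in contrast with Kripke consequence.

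All our completeness and incompleteness results concern consequence from axioms. For the empty theory without modalities, finite sets are already complete \cite{Scherer}. We do not address the Kripke completeness of the empty theory with modalities.

\subsection*{Roadmap}

We fix terminology in \S\ref{sec:models}, and prove the results on second-order logic in \S\ref{sec:sol}. In \S\ref{sec:tests} we recall the extensive completion, and use it to carry the prime filter construction as far as it goes. In \S\ref{sec:stable} we analyse the stable semantics. The embeddings into quasitoposes and toposes are in \S\ref{sec:glued}. We work in ZFC.

\section{Models of intuitionistic modal proofs}\label{sec:models}

A \emph{modal category} is a bicartesian closed category with an endo-adjunction $\dia\dashv\Box$ \cite{Clouston}. A \emph{modal functor} $F$ preserves finite products, finite coproducts and exponentials, and comes with a natural isomorphism $\dia F\cong F\dia$ whose mate $F\Box\to\Box F$ is invertible. We regard a plain bicartesian closed category as a modal category with identity modalities.

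A \emph{frame} is a small category $\WW$ with a profunctor $R:\WW^\op\times\WW\to\Set$. It makes $[\WW,\Set]$ a modal category, with
\[
(\dia P)(v)=\int^{w}R(w,v)\times P(w),\qquad (\Box P)(w)=\Hom(R(w,-),P).
\]
We call this a \emph{Kripke category}. Every endo-adjunction on $[\WW,\Set]$ is of this form \cite{K1}. A small modal category is \emph{Kripke representable} if it has a faithful modal functor into a Kripke category.

A \emph{theory} $T$ consists of base types, operation symbols $A\to B$, and equations between terms. The types are built with $1,\times,0,+,\to,\dia,\Box$. Terms may be taken to be expressions in the categorical combinators, although we write them in $\lambda$-notation. For an equation $e$ we write
\[
T\vdash e,\qquad T\SH e,\qquad T\KK e
\]
if $e$ holds in all models of $T$ in, respectively, modal categories, Grothendieck toposes with an endo-adjunction, and Kripke categories. The first is derivability from $T$ by the $\beta\eta$-laws. Each implies the next.

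We write $2=1+1$, with points $\tru$ and $\fls$. It is an internal Boolean algebra. In a Kripke category $\tru=\fls$ holds just when the frame has no worlds.

\section{Kripke semantics and second-order logic}\label{sec:sol}

Let $\BB$ be either the type $o\to2$, where $o$ is a base type, or the type $\Box2$. In both cases $\BB=G2$ for a right adjoint $G$. As $G$ preserves products, the Boolean operations of $2$ induce definable Boolean operations on $\BB$.

\begin{lemma}\label{lem:powerset}
In a Kripke category, the Boolean algebra $\BB(w)$ is isomorphic to a power set at every world $w$. Every power set occurs in this way with $\WW$ the terminal category.
\end{lemma}
\begin{proof}
Let $L\dashv G$, and let $I$ be the colimit of the functor $L(\WW(w,-)):\WW\to\Set$. The presheaf $2$ is constant, so
\[
(G2)(w)\cong\Hom(L(\WW(w,-)),2)\cong\Set(I,2).
\]
These bijections are natural in the set $2$, so they preserve the Boolean operations. Conversely, over the terminal category, interpret $o$ (respectively $R$) by a given set $I$.
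\end{proof}

Consider first-order vocabularies that contain the language of Boolean algebras. A \emph{power model} of a first-order theory $\Sigma$ is a model whose Boolean reduct is isomorphic to a power set.

We turn $\Sigma$ into a theory $T_\Sigma$. First Skolemise each sentence separately, so that it has the form $\forall\vec x.\,\varphi$ with $\varphi$ quantifier-free. Take an operation $\BB^n\to\BB$ for each non-Boolean function symbol, an operation $\BB^n\to2$ for each relation symbol, and an operation $\eq:\BB^2\to2$ for equality. Each quantifier-free formula $\varphi$ then becomes a term $\varphi^*$ of type $2$. The equations of $T_\Sigma$ are
\begin{equation}\label{eq:equality}
\eq(x,x)=\tru,\qquad (\mathsf{if}\ \eq(x,y)\ \mathsf{then}\ x\ \mathsf{else}\ y)=y,
\end{equation}
together with $\varphi^*=\tru$ for each Skolemised sentence $\forall\vec x.\,\varphi$.

\begin{proposition}\label{prop:power}
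The following are equivalent:
\begin{enumerate}
\item $\Sigma$ has a power model;
\item $T_\Sigma$ has a model in $\Set$, for some $R$;
\item $T_\Sigma$ has a Kripke model with at least one world.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i) $\Rightarrow$ (ii), choose Skolem functions and use the second part of Lemma~\ref{lem:powerset}. Clearly (ii) $\Rightarrow$ (iii).

Assume (iii), and pick a world $w$. Evaluation at $w$ preserves finite products and coproducts, and hence conditionals. It therefore makes $\BB(w)$ a first-order structure. By \eqref{eq:equality}, $\eq$ is the characteristic function of equality on this set. So each $\varphi^*$ computes the truth value of $\varphi$, and $\BB(w)$ satisfies $\Sigma$. It is a power model by Lemma~\ref{lem:powerset}.
\end{proof}

\begin{example}\label{ex:cantor}
Let $\Sigma$ say that the Boolean algebra is non-trivial and atomless. It has no power model, so $T_\Sigma\KK\tru=\fls$.

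Now work in compactly generated spaces. Let $o$ be Cantor space, and let $\dia=(-)\times o$ and $\Box=(-)^o$. Under either reading, $\BB$ is the algebra of clopen subsets of Cantor space. It is atomless, and its topology is discrete because Cantor space is compact. Hence $\eq$ and any Skolem functions are continuous. We obtain a model of $T_\Sigma$ with $\tru\neq\fls$.

Let $\mathcal K$ be the small full subcategory generated by Cantor space under the type formers. It follows that there is no bicartesian closed functor at all from $\mathcal K$ to a presheaf category with at least one world. Note that coproducts of spaces are disjoint and stable, and that $T_\Sigma$ does not mention the empty type.
\end{example}

\subsection{Completeness}

Second-order logic will always have its full semantics. We may assume that its vocabularies and second-order variables are relational, by replacing functions with their graphs.

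\begin{theorem}\label{thm:sol}\leavevmode
\begin{enumerate}
\item For each second-order theory $\Phi$ there is a theory $T(\Phi)$ such that $\Phi$ is unsatisfiable if and only if $T(\Phi)\KK\tru=\fls$. It uses only finite products, $2$, and either one of $\to$ and $\Box$.
\item For each theory $T$ and equation $e$ there is a second-order theory that is unsatisfiable if and only if $T\KK e$.
\end{enumerate}
On finite inputs both constructions are computable and have finite outputs.
\end{theorem}
\begin{proof}
(i) Add to the vocabulary of $\Phi$ the Boolean operations, a constant $d$ and a binary function symbol $\langle-,-\rangle$. Let $\alpha$ be the first-order sentence saying that $d\neq0$, and that $\langle-,-\rangle$ maps pairs of atoms injectively to atoms.

Translate a second-order sentence $\varphi$ to a first-order sentence $\varphi^\circ$ as follows. Individual variables range over the atoms below $d$. Relation variables range over all elements, and $X(x_1,\dots,x_n)$ becomes
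\[
\langle x_1,\langle x_2,\dots\langle x_{n-1},x_n\rangle\dots\rangle\rangle\le X,
\]
which for $n=1$ means $x_1\le X$. The relation symbols of $\Phi$ are left alone.

In a power model of $\alpha$, every relation on the atoms below $d$ is coded by some element. So the structure on these atoms satisfies $\varphi$ just when the power model satisfies $\varphi^\circ$. Every structure arises in this way: enlarge its domain to an infinite set, and choose a pairing function on that set. Now put $T(\Phi)=T_{\{\alpha\}\cup\Phi^\circ}$ and apply Proposition~\ref{prop:power}.

(ii) We describe a Kripke countermodel in second-order logic. Take predicates for the worlds and arrows of $\WW$, for the elements of $R$, and for the elements of a presheaf $P_A$ for each type $A$ that occurs in $T$ or $e$. Take symbols for composition, for the actions of $\WW$, for the universal maps of each compound type, and for each term that occurs. Here `occurs' includes subterms, their types, and the constituents of these types.

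One first-order sentence says that $\WW$ is a category and $R$ a profunctor. For each type or term, one further sentence says that it denotes a presheaf or a natural transformation, obtained correctly from its immediate constituents. These sentences are first-order except in three cases. For $A\to B$ and $\Box A$ we must say that every natural family is represented by exactly one element; this quantifies over functions on the universe. For $\dia A$ we must say that the coend is the quotient by the least equivalence relation containing its generating pairs; this quantifies over relations. Finally, add the equations of $T$ and the negation of $e$.
\end{proof}

A fixed finite theory already has this complexity. Let $T_0$ have one base type $o$, put $\BB=o\to2$, and take three operations
\[
\eq:\BB^2\to2,\qquad \langle-,-\rangle:\BB^2\to\BB,\qquad \varepsilon:(\BB\to2)\to\BB.
\]
Its equations are \eqref{eq:equality} and
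\begin{equation}\label{eq:epsilon}
p(x)\wedge p(\varepsilon p)=p(x)\qquad(p:\BB\to2,\ x:\BB).
\end{equation}

\begin{theorem}\label{thm:fixed}
The set $\{e\mid T_0\KK e\}$ is many-one equivalent to the set of valid second-order sentences. Moreover, second-order validity reduces to the consequences of $T_0$ over any class of frames that has a non-empty member.
\end{theorem}
\begin{proof}
One reduction is Theorem~\ref{thm:sol}(ii). For the other, extend $(-)^*$ to all first-order formulas in the manner of Hilbert's $\varepsilon$-calculus:
\[
(\exists y.\,\psi)^*=\psi^*[\varepsilon(\lambda y.\,\psi^*)/y],\qquad
(\forall y.\,\psi)^*=\neg(\exists y.\,\neg\psi)^*.
\]
At each world $w$ of a Kripke model of $T_0$, the term $\psi^*$ computes the truth value of $\psi$ in $\BB(w)$. This is proved by induction, and only the existential case needs comment. If $(\exists y.\,\psi)^*$ is true at $\vec x\in\BB(w)^n$, then the value of $\varepsilon(\lambda y.\,\psi^*)$ at $\vec x$ is a witness in $\BB(w)$. Conversely, \eqref{eq:epsilon} gives $\psi^*\le(\exists y.\,\psi)^*$ as arrows $\BB^{n+1}\to2$, so any witness makes $(\exists y.\,\psi)^*$ true.

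Let $\varphi$ be a second-order sentence. By quantifying its relation symbols universally we may assume it has none. Treat $d$ as a variable, and put
\[
M_\varphi=(\forall d.\,\alpha\Rightarrow\varphi^\circ)^*.
\]
If $\varphi$ is valid, then $M_\varphi=\tru$ at every world of every Kripke model of $T_0$, by Lemma~\ref{lem:powerset}. If not, some power set with a pairing function refutes $\forall d.\,\alpha\Rightarrow\varphi^\circ$. Interpreting $\varepsilon$ by a choice function gives a model of $T_0$ in $\Set$ with $M_\varphi=\fls$. For any non-empty $\WW$ the constant presheaf functor $\Set\to[\WW,\Set]$ is faithful and bicartesian closed, so it carries this countermodel to $\WW$.
\end{proof}

Second-order validity is a complete $\Pi_2$ set in the L\'evy hierarchy, and is not definable in arithmetic of any finite order \cite{Vaananen}. There is also a second-order sentence that is valid just when the continuum hypothesis holds. Therefore:

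\begin{corollary}
No effective proof system is sound and complete for the Kripke consequences of $T_0$. There is an equation $e$ such that $T_0\KK e$ if and only if the continuum hypothesis holds.
\end{corollary}

In particular, the Kripke completeness theorem for extensional Martin-L\"of type theory \cite{AR} has no effective extension to a type of Booleans interpreted by $1+1$. The lower bounds also hold for locally connected Grothendieck toposes, such as sheaves on the real line. To see this, replace evaluation at $w$ by $\Hom(U,-)$ for a connected object $U$, and let $I$ in Lemma~\ref{lem:powerset} be the set of components of $LU$.

\subsection{Compactness}

In this subsection categories come with chosen structure. A \emph{subcategory} must be closed under that structure, but need not be full. Its size is its number of arrows.

Second-order logic is \emph{$\kappa$-compact} if a set of sentences, in any vocabulary, is satisfiable whenever all its subsets of size less than $\kappa$ are. Magidor \cite{Magidor} proved that this holds if and only if some cardinal $\lambda\le\kappa$ is extendible.

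\begin{theorem}\label{thm:extendible}
For an uncountable regular cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item there is an extendible cardinal $\lambda\le\kappa$;
\item a small modal category is Kripke representable whenever all its subcategories of size less than $\kappa$ are;
\item a small bicartesian closed category is Kripke representable whenever all its subcategories of size less than $\kappa$ are.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $\CC$ satisfy the hypothesis, and let $f\neq g$ be parallel arrows. As in Theorem~\ref{thm:sol}(ii), write down a second-order theory that describes a modal functor $F$ from $\CC$ to a Kripke category with $Ff\neq Fg$. It has symbols for each presheaf $FA$, each transformation $Fh$, and each component of $\dia F\cong F\dia$.

Each sentence mentions finitely many objects and arrows of $\CC$. So any set of fewer than $\kappa$ sentences concerns a subcategory of size less than $\kappa$, which we may take to contain $f$ and $g$. A representation of that subcategory satisfies these sentences. By $\kappa$-compactness there is a modal functor $F_{f,g}$ on all of $\CC$ that separates $f$ and $g$. The product of the functors $F_{f,g}$ is faithful, and it lands in the Kripke category of the disjoint union of their frames.

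(ii) $\Rightarrow$ (iii). Take identity modalities.

(iii) $\Rightarrow$ (i). We prove $\kappa$-compactness. Let $I$ be the set of subsets of $\Phi$ of size less than $\kappa$, and suppose each $s\in I$ is satisfiable. Use the version of $T(\Phi)$ without modalities. For each $s$ choose a model of $T(s)\subseteq T(\Phi)$ in $\Set$. Interpret the remaining symbols of $T(\Phi)$ arbitrarily, which is possible as $\BB$ and $2$ are non-empty. Let $\mathcal V$ be a small full bicartesian closed subcategory of $\Set$ that contains all these models.

The sets $\{s\mid s\supseteq s_0\}$, for $s_0\in I$, generate a proper filter $\mathfrak F$ on $I$. It is $\kappa$-complete because $\kappa$ is regular. Let $\CC=\mathcal V^I/\mathfrak F$ be the reduced power. It is a filtered colimit of the categories $\mathcal V^{I'}$ with $I'\in\mathfrak F$, so it is bicartesian closed. Each equation of $T(\Phi)$ holds on a set in $\mathfrak F$. Hence $\CC$ contains a model of $T(\Phi)$, and $\tru\neq\fls$ in $\CC$.

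Let $\DD\subseteq\CC$ be a subcategory of size less than $\kappa$, and choose representatives for its objects and arrows. Each instance of an operation of $\DD$ is computed coordinatewise on these representatives on some set in $\mathfrak F$. There are fewer than $\kappa$ instances, so a single $I'\in\mathfrak F$ works for all. The representatives then define a bicartesian closed functor $\DD\to\mathcal V^{I'}\subseteq[I',\Set]$. It is faithful, since following it with the quotient gives the inclusion of $\DD$.

By (iii), $\CC$ is Kripke representable. So $T(\Phi)$ has a Kripke model with $\tru\neq\fls$, and $\Phi$ is satisfiable.
\end{proof}

\section{Tests as possible worlds}\label{sec:tests}

We turn to the positive results. They are all built from one construction, which restricts an object to the part where a Boolean test succeeds.

Let $\DD$ be a distributive category. The \emph{tag} of an arrow $h:X\to A+B$ is $|h|=(!+!)\circ h:X\to2$. A \emph{partial map} from $X$ to $Y$ is an arrow $X\to Y+1$, and we write $\bullet$ for Kleisli composition. Since $X+X\cong X\times2$, each $p:X\to2$ is the tag of a unique section $d_p:X\to X+X$ of the codiagonal. Let $e_p=(X+{!})\circ d_p$ be the resulting partial identity.

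The \emph{extensive completion} $\DD_\ex$ has the pairs $(X,p)$ as objects. An arrow $(X,p)\to(Y,q)$ is a partial map $h$ with $|h|=|e_q\bullet h|=p$. The functor $J:\DD\to\DD_\ex$ is given by $JX=(X,\tru)$ and $Jf=\inl\circ f$.

\begin{proposition}[Cockett and Lack \cite{CL01,CL07}]\label{prop:CL}
The category $\DD_\ex$ is extensive and has finite products, and $J$ preserves finite products and coproducts. Products and coproducts are induced by the corresponding operations on partial maps. In particular
\[
(X,p)+(Y,q)=(X+Y,[p,q]),\qquad (X,p)\times JA=(X\times A,p\circ\pi_1).
\]
The object $(X,p)$ is the summand of $JX$ classified by $Jp$.
\end{proposition}

Recall that in an extensive category the initial object is strict, and coproduct decompositions pull back along every arrow. The summands of an object form a Boolean algebra \cite{CLW}.

The functor $J$ need not be full, but it can add arrows only where there were none.

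\begin{lemma}\label{lem:nonempty}
If $\DD(X,Y)$ is non-empty then $J:\DD(X,Y)\to\DD_\ex(JX,JY)$ is a bijection. In particular, $J$ is faithful.
\end{lemma}
\begin{proof}
Use distributivity to define $r:(Y+1)\times Y\to Y$ by $r(\inl\,y,y_0)=y$ and $r(\inr\,{*},y_0)=y_0$. By cases on $z$,
\[
\inl(r(z,y_0))=\mathsf{if}\ |z|\ \mathsf{then}\ z\ \mathsf{else}\ \inl\,y_0.
\]
Fix $k:X\to Y$. If $|h|=\tru$, this identity gives $\inl\circ r\circ\langle h,k\rangle=h$. Also $r\circ\langle\inl\circ f,k\rangle=f$. So $h\mapsto r\circ\langle h,k\rangle$ is inverse to $J$.
\end{proof}

Taking $Y=2$, we see that every summand of $JX$ is of the form $(X,p)$.

\begin{lemma}\label{lem:extend}
Let $L:\DD\to\DD$ preserve finite coproducts. For $p:X\to2$ let $p^L$ be the tag of $Lp:LX\to L1+L1$. Then $L(X,p)=(LX,p^L)$ defines an endofunctor of $\DD_\ex$ that preserves finite coproducts and satisfies $LJ=JL$. The extension of $(-)\times A$ is $(-)\times JA$.
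\end{lemma}
\begin{proof}
For any $h:X\to A+B$ we have $L|h|=(L!+L!)\circ Lh$, so $|Lh|=|h|^L$. Send a partial map $h:X\to Y+1$ to $\tilde h=(LY+{!})\circ Lh$, whose tag is thus $|h|^L$. This sends $Jf$ to $JLf$. It preserves composition, as both $\widetilde{g\bullet h}$ and $\tilde g\bullet\tilde h$ equal $[\tilde g,\inr\circ{!}]\circ Lh$.

The arrow $Ld_p$ is a section of the codiagonal with tag $p^L$, so $\tilde e_p=e_{p^L}$. Hence we get a functor on $\DD_\ex$. It preserves the initial object, and it preserves binary coproducts because $[p,q]^L=[p^L,q^L]$. The last claim is the description of products in Proposition~\ref{prop:CL}.
\end{proof}

\subsection{Prime filters}

A world that interprets sums pointwise must decide every test. This suggests the following version of the prime filter construction.

\begin{proposition}\label{prop:prime}
Every small modal category $\CC$ has a faithful functor to a Kripke category that preserves finite products, finite coproducts and $\dia$.
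\end{proposition}
\begin{proof}
A world is a pair $w=(Z,U)$, where $Z\in\CC_\ex$ and $U$ is an ultrafilter of summands of $Z$. Regard $w$ as the pro-object given by the cofiltered diagram $U$, and let $\WW^\op$ be the resulting full subcategory of $\mathrm{Pro}(\CC_\ex)$. Extend $\dia$ to $\CC_\ex$ by Lemma~\ref{lem:extend}, and then to pro-objects. Put $(FY)(v)=\Hom(v,Y)$, the set of germs at $v$ of arrows into $Y$, and $R(w,v)=\Hom(v,\dia w)$. For $w=(Z,U)$ we then have
\[
\WW(w,v)=\lim_{V\in U}(FV)(v),\qquad R(w,v)=\lim_{V\in U}(F\dia V)(v).
\]

The functor $Y\mapsto(FY)(v)$ is a filtered colimit of representables, so it preserves finite products. It also preserves finite coproducts. Indeed, no member $V$ of an ultrafilter maps to $0$, and an arrow $V\to Y_1+Y_2$ splits $V$ into two summands of which exactly one is in the ultrafilter.

If $f\neq g:Z\to Y$, the summands of $Z$ on which they agree form a proper ideal. An ultrafilter disjoint from this ideal gives a world at which their germs differ. So $F$ is faithful.

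Let $M:\CC_\ex\to\Set$ be any functor that preserves finite coproducts. It sends the summands of $Y$ to subsets of $MY$ by a Boolean homomorphism. Each element of $MY$ therefore determines an ultrafilter, and $MY=\coprod_U\bigcap_{V\in U}MV$. Applying this to $(F-)(v)$ and $(F\dia-)(v)$ gives
\[
FY\cong\coprod_U\WW((Y,U),-),\qquad F\dia Y\cong\coprod_U R((Y,U),-).
\]
On presheaves, $\dia$ preserves coproducts and sends $\WW(w,-)$ to $R(w,-)$. Hence the natural map $\dia FY\to F\dia Y$, given by $(r,g)\mapsto\dia g\circ r$, is invertible. The required functor is $FJ$.
\end{proof}

We can now say precisely how much of the representation theorem survives. Below, to preserve $\dia$ or $\Box$ is to commute with it up to natural isomorphism.

\begin{theorem}\label{thm:fragments}
For $S\subseteq\{0,+,\to,\dia,\Box\}$ the following are equivalent:
\begin{enumerate}
\item every small modal category has a faithful functor to a Kripke category that preserves finite products and the connectives in $S$;
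\item $S$ does not contain $+$, or $S$ contains neither $\to$ nor $\Box$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose (ii) fails. A functor as in (i) on the category $\mathcal K$ of Example~\ref{ex:cantor} would carry one of its two models of $T_\Sigma$ to a Kripke model with $\tru\neq\fls$, which is impossible.

If $S$ contains neither $\to$ nor $\Box$, use Proposition~\ref{prop:prime}. If $S$ does not contain $+$, we adjust the Yoneda argument of \cite[\S2]{K2}. Let $\WW^\op$ be the full subcategory of non-initial objects of $\CC$, let $FA$ be the restriction of $\CC(-,A)$ to it, and put $R(X,-)=F\dia X$. As $0$ is strict, $F0$ is empty. So each $FX$ is representable or empty, and $F$ is full and faithful. It preserves finite products, and $\dia FX\cong F\dia X$ in both cases. Finally,
\[
(FB)^{FA}(X)\cong\Hom(F(X\times A),FB)\cong\CC(X,B^A),\qquad
(\Box FB)(X)=\Hom(F\dia X,FB)\cong\CC(X,\Box B).\qedhere
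\]
\end{proof}

\section{The structure of the stable semantics}\label{sec:stable}

For a small category $\CC$ with finite coproducts, write $\widehat\CC=[\CC^\op,\Set]_\times$ for its category of finite-product-preserving presheaves. These are the \emph{algebraic categories}, or finitary many-sorted varieties. We use the following standard facts \cite{ARV}, \cite[\S5]{K2}.
\begin{itemize}
\item The Yoneda embedding $\yo:\CC\to\widehat\CC$ preserves finite coproducts and all existing limits.
\item Sifted colimits in $\widehat\CC$ are pointwise, and every object is a sifted colimit of representables.
\item A finite-coproduct-preserving functor $N$ from $\CC$ to a cocomplete category extends to a left adjoint $N_!$ on $\widehat\CC$. Its right adjoint is $N^*Y=\Hom(N-,Y)$.
\end{itemize}

Throughout this section we assume that $\widehat\CC$ is cartesian closed. By a result of Fiore this holds when $\CC$ is distributive, which is the setting of the stable semantics \cite[\S5]{K2}. We identify $\CC$ with its image in $\widehat\CC$, and attach to it a topos and a Heyting algebra.

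Let $\EE$ be the full subcategory of $(\widehat\CC)_\ex$ on the objects $(X,p)$ with $X\in\CC$. If $\CC$ is distributive, this is just $\CC_\ex$. In general it is small and closed under finite coproducts and summands, so it is extensive. Hence
\[
\Sh=\widehat\EE
\]
is a Grothendieck topos, namely that of sheaves for the finite coproduct decompositions. Put $K=\yo J:\CC\to\Sh$.

An \emph{ideal} of $\CC$ is a set $a$ of objects that is closed under finite coproducts, and contains $X$ whenever there is an arrow $X\to A$ with $A\in a$. Let $H$ be the lattice of ideals, and $\dn A$ the ideal of objects that map to $A$. Ideals are the subterminal objects of $\widehat\CC$, so $H$ is a complete Heyting algebra. For distributive $\CC$ it is the one-dimensional stable semantics of the poset reflection of $\CC$.

In the same way, the subterminal objects of $\Sh$ are the ideals of $\EE$. The support of a sheaf is $\supp P=\{Z\mid P(Z)\neq\emptyset\}$. Define $\gamma:H\to\Sub_\Sh(1)$ by
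\[
\gamma(a)=\{Z\in\EE\mid\text{there is an arrow }Z\to JA\text{ with }A\in a\}.
\]
Thus $\gamma(\dn A)=\supp KA$.

\begin{lemma}\label{lem:retract}
Suppose $Z\in\EE$ has arrows to $JA$ and $JB$, where $A,B\in\CC$. Then $Z$ is a retract of a summand of $JY$, for some $Y\in\CC$ that has arrows to $A$ and $B$.
\end{lemma}
\begin{proof}
Let $Z=(X,p)$, with inclusion $i:Z\to JX$. Together with the given arrows this yields an arrow $Z\to J(X\times A\times B)$, where the product is taken in $\widehat\CC$. It is a partial map $X\to(X\times A\times B)+1$.

Write $X\times A\times B$ as a sifted colimit of objects of $\CC$. Both $(-)+1$ and $\Hom(X,-)$ preserve sifted colimits. So the partial map factors through $u+1$ for some $u:Y\to X\times A\times B$ with $Y\in\CC$. (If $\CC$ has products, take $u$ to be the identity.) The factor still has tag $p$, so it is an arrow $s:Z\to JY$ with $J(\pi_1u)\circ s=i$.

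Pulling back $i$ along $J(\pi_1u)$ gives a summand $Z'$ of $JY$ with an arrow $Z'\to Z$, and $s$ induces a section of this arrow.
\end{proof}

\begin{lemma}\label{lem:gamma}
The map $\gamma$ preserves finite meets and all joins.
\end{lemma}
\begin{proof}
It preserves the top element because $(X,p)$ maps to $JX$, and binary meets by Lemma~\ref{lem:retract}. An object of $\gamma(\bigvee_i a_i)$ maps to some $JA_1+\dots+JA_n$ with each $A_k$ in some $a_i$. By extensivity it is a coproduct of objects that map to the $JA_k$, so it lies in $\bigvee_i\gamma(a_i)$.
\end{proof}

The next lemma transfers information from $\CC$ to $\EE$. It drives both this section and the next.

\begin{lemma}\label{lem:key}
Let $\theta:P\to P'$ be an arrow of $\Sh$, and let $a\in H$. If $\theta_{JA}$ is a bijection of non-empty sets for every $A\in a$, then $\theta_Z$ is a bijection for every $Z\in\gamma(a)$.
\end{lemma}
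\begin{proof}
By Lemma~\ref{lem:retract}, $Z$ is a retract of some $Z'$ with $Z'+Z''\cong JY$ and $Y\in a$. Then $\theta_{JY}\cong\theta_{Z'}\times\theta_{Z''}$. If a product of two functions is a bijection of non-empty sets, each factor is a bijection. So $\theta_{Z'}$ is a bijection, and so is its retract $\theta_Z$.
\end{proof}

\begin{definition}
Let $\Sh$ be any Grothendieck topos, $H$ any complete Heyting algebra, and $\gamma:H\to\Sub_\Sh(1)$ a map that preserves finite meets and all joins. The \emph{gluing} and the \emph{collapse} of $\gamma$ are the following full subcategories of $\Sh\times H$:
\[
\Gl(\gamma)=\{(P,a)\mid\supp P\le\gamma(a)\},\qquad
\Col(\gamma)=\{(P,a)\mid\supp P=\gamma(a)\}.
\]
\end{definition}

In a topos, supports turn finite products into meets and colimits into joins. So both subcategories are closed under finite products and all colimits.

\begin{theorem}\label{thm:structure}
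The functor $N:\CC\to\Col(\gamma)$ given by $NA=(KA,\dn A)$ is full and faithful, and extends to an equivalence
\[
[\CC^\op,\Set]_\times\simeq\Col(\gamma).
\]
\end{theorem}
\begin{proof}
The functor $N$ preserves finite coproducts, so it induces an adjunction $N_!\dashv N^*$. By the Yoneda lemma,
\begin{equation}\label{eq:nerve}
N^*(P,a)(A)=\begin{cases}P(JA)&\text{if }A\in a,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
Taking $(P,a)=NB$, Lemma~\ref{lem:nonempty} shows that $N$ is full and faithful.

Next, $N^*$ preserves sifted colimits. By \eqref{eq:nerve}, $N^*(P,a)(A)$ is the product of $P(JA)$ with the subsingleton $[A\in a]$. Finite products commute with sifted colimits of sets, so we may treat the factors separately. The first is an evaluation, which preserves sifted colimits. For the second, a sifted diagram of ideals is directed, so its join is its union; and a sifted colimit of subsingletons is a subsingleton.

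The unit of the adjunction is invertible at representables, and therefore at all their sifted colimits, which is to say everywhere. By a triangle identity, it remains to show that $N^*$ reflects isomorphisms.

Let $\theta:(P,a)\to(P',a')$ be inverted by $N^*$. If $A\in a'$ then $JA\in\gamma(a')=\supp P'$, so $N^*(P',a')(A)$ is non-empty. Hence $A\in a$, and $\theta_{JA}$ is a bijection of non-empty sets. Thus $a=a'$. By Lemma~\ref{lem:key}, $\theta_Z$ is a bijection for $Z\in\gamma(a)$. For all other $Z$, both $P(Z)$ and $P'(Z)$ are empty.
\end{proof}

So a formula of the two-dimensional stable semantics denotes a sheaf together with a one-dimensional truth value, subject only to their having the same support. If $\CC$ is a distributive lattice then $\Sh$ is trivial, and only $H$ remains. If $\CC$ is extensive with finite products then $\gamma$ is invertible, and only $\Sh$ remains. The theorem also says what cartesian closure means for an arbitrary algebraic theory.

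\begin{corollary}\label{cor:varieties}
An algebraic category is cartesian closed if and only if it is equivalent to a collapse $\Col(\gamma)$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:structure}. Conversely, binary products preserve colimits in each variable in $\Sh\times H$, and hence in $\Col(\gamma)$. An algebraic category is locally presentable, so the adjoint functor theorem supplies the exponentials.
\end{proof}

\section{Glued semantics of intuitionistic modal logic}\label{sec:glued}

A collapse need not be locally cartesian closed. For example, take the pairs of sets that are both empty or both non-empty. Pulling back either injection of $1+1$ along the point $(\tru,\fls)$ gives $0$, so coproducts are not stable under pullback. The gluing does not have this defect. The following is an instance of Artin gluing \cite{CJ}, and we include the short proof.

\begin{lemma}\label{lem:quasitopos}
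Every gluing $\Gl(\gamma)$ is a cocomplete quasitopos. Its exponentials are
\[
(P',a')^{(P,a)}=\bigl(P'^{\,P}\times\gamma(a\Rightarrow a'),\ a\Rightarrow a'\bigr).
\]
\end{lemma}
\begin{proof}
The gluing is closed under finite limits and all colimits in the locally cartesian closed category $\Sh\times H$. Its inclusion has the right adjoint $(P,a)\mapsto(P\times\gamma(a),a)$. So exponentials exist in every slice, and are obtained by applying this coreflection.

A monomorphism $(P,a)\to(P',a')$ factors through the epimorphism $(P,a)\to(P,a')$, so it can be strong only if $a=a'$. The monomorphisms with $a=a'$ are exactly the pullbacks of $(1,\top)\to(\Omega,\top)$, each along a unique arrow. So this arrow classifies the strong subobjects.
\end{proof}

Now let $\CC$ be a small modal category, and form $\EE=\CC_\ex$, $\Sh$, $H$ and $\gamma$ as in \S\ref{sec:stable}. Let $L\dashv G$ stand for either $\dia\dashv\Box$ or one of the adjunctions $(-)\times A\dashv(-)^A$ on $\CC$. By Lemma~\ref{lem:extend}, $L$ extends to $\EE$ and preserves finite coproducts there. It therefore induces an adjunction $L\dashv G$ on $\Sh$, with
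\[
L(\yo Z)\cong\yo(LZ),\qquad (GP)(Z)=P(LZ).
\]
In the second case this is the adjunction $(-)\times KA\dashv(-)^{KA}$. The isomorphism $LK\cong KL$ has a mate $\theta:K(GB)\to G(KB)$. This need not be invertible, but it can fail only by having a domain with too small a support.

\begin{proposition}\label{prop:support}
The mate $\theta$ induces an isomorphism $K(GB)\cong G(KB)\times\gamma(\dn GB)$.
\end{proposition}
\begin{proof}
For $X\in\CC$ there is a commuting square
\[
\begin{array}{ccc}
\CC(X,GB)&\xrightarrow{\ \cong\ }&\CC(LX,B)\\
{\scriptstyle J}\downarrow&&\downarrow{\scriptstyle J}\\
\EE(JX,JGB)&\xrightarrow{\theta_{JX}}&\EE(JLX,JB).
\end{array}
\]
If $X\in\dn GB$ the upper sets are non-empty, so the vertical maps are bijections by Lemma~\ref{lem:nonempty}. By Lemma~\ref{lem:key}, $\theta_Z$ is then a bijection for all $Z\in\gamma(\dn GB)$. At any other $Z$, both sides of the claimed isomorphism are empty.
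\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:embedding}
Every small modal category $\CC$ has a full and faithful modal functor into a quasitopos of the form $\Gl(\gamma)$.
\end{theorem}
\begin{proof}
On $H$, let $\dia a$ be the ideal generated by $\{\dia A\mid A\in a\}$, and let $\Box a=\{X\mid\dia X\in a\}$. These form an adjunction, and $\dn:\CC\to H$ preserves all the connectives \cite[\S\S3--4]{K2}.

An arrow $Z\to JA$ gives an arrow $\dia Z\to J\dia A$, so $\gamma(a)\le\Box\gamma(\dia a)$ in $\Sh$. By transposition, if $P$ maps to $\gamma(a)$ then $\dia P$ maps to $\gamma(\dia a)$. Hence the componentwise $\dia$ on $\Sh\times H$ restricts to $\Gl(\gamma)$. Its right adjoint there is obtained by coreflection:
\[
\dia(P,a)=(\dia P,\dia a),\qquad \Box(P,a)=(\Box P\times\gamma(\Box a),\ \Box a).
\]

The functor $NA=(KA,\dn A)$ is full and faithful by Theorem~\ref{thm:structure}. It preserves finite products, finite coproducts and $\dia$, because both its components do. Comparing Proposition~\ref{prop:support} with the formula for $\Box$ above, and with that of Lemma~\ref{lem:quasitopos}, shows that it preserves $\Box$ and exponentials.
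\end{proof}

Applying this to the term category of a theory gives:

\begin{corollary}
Every theory has a model in some $\Gl(\gamma)$ that satisfies exactly the derivable equations, and in which every arrow between the interpretations of two types is definable.
\end{corollary}

Thus one may add all the structure of a quasitopos to a simply typed theory with sums, including dependent products, equalisers and coequalisers. Doing so proves no new equation between the old terms, and inhabits none of the old types that was not inhabited before.

\subsection{Sheaves}

It remains to see when the Heyting algebra can be discarded. Identify $G1$ with $1$, and consider the squares
\[
\mathrm{(A)}\quad
\begin{array}{ccc}
B&\xrightarrow{\ \inl\ }&B+1\\
\downarrow&&\downarrow\\
1&\xrightarrow{\ \tru\ }&2
\end{array}
\qquad\qquad
\mathrm{(B)}\quad
\begin{array}{ccc}
GB+1&\xrightarrow{[G\inl,\,G\inr]}&G(B+1)\\
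\downarrow&&\downarrow\\
2&\xrightarrow{\ [G\tru,\,G\fls]\ }&G2
\end{array}
\]
whose vertical arrows are induced by $B\to1$. We say that $\CC$ \emph{satisfies} (A), or (B), if the square is a pullback for every $B$, and for $G=\Box$ and every $G=(-)^A$.

Condition (A) says that a partial map which is defined everywhere is total. For exponentials, condition (B) says that a partial function whose definedness does not depend on its argument is either a total function or nowhere defined.

\begin{theorem}\label{thm:topos}
Let $\CC$ be a small modal category.
\begin{enumerate}
\item If $\CC$ satisfies {\rm(B)}, then $K:\CC\to\Sh$ is a faithful modal functor.
\item $\CC$ has a full and faithful modal functor into a Grothendieck topos with an endo-adjunction if and only if it satisfies {\rm(A)} and {\rm(B)}.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We already know that $K$ is faithful and preserves finite products, finite coproducts and $\dia$. By Proposition~\ref{prop:support} it suffices to show that $\supp G(KB)\le\gamma(\dn GB)$.

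Let $Z=(X,p)$. An element of $G(KB)(Z)$ is an arrow $h:LX\to B+1$ with tag $p^L$. Write $p^L=\tau\circ Lp$, where $\tau:L2\cong L1+L1\to2$ is the tag. The transpose of $\tau$ is $[G\tru,G\fls]$, as one sees on each summand. So the transpose of $p^L$ is $[G\tru,G\fls]\circ p$. Therefore $p$ and the transpose $X\to G(B+1)$ of $h$ form a cone over the square (B). The induced arrow $X\to GB+1$ has tag $p$, so it is an arrow $Z\to JGB$, as required.

(ii) Condition (A) says exactly that $J$ is full. Together with (i), this proves sufficiency.

Conversely, a topos satisfies (A) because it is extensive. As $G$ preserves pullbacks, the fibres of $G(B+1)\to G2$ over $G\tru$ and $G\fls$ are $GB$ and $G1$. Coproducts in a topos are stable under pullback, so (B) holds too. A modal functor carries these squares to the corresponding squares, and if it is full and faithful then it reflects pullbacks.
\end{proof}

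\begin{corollary}\label{cor:sheaf}
$T\SH e$ holds if and only if $e$ holds in every model of $T$ in a modal category that satisfies {\rm(B)}. Hence the sheaf consequences of a recursively enumerable theory are recursively enumerable.
\end{corollary}
\begin{proof}
Toposes satisfy (B). Conversely, a countermodel in a category that satisfies (B) lies in a small full subcategory closed under the type formers. This subcategory satisfies (B), and Theorem~\ref{thm:topos}(i) carries the countermodel to a topos. Finally, being a model of $T$ in a modal category that satisfies (B) is a first-order property, so G\"odel's completeness theorem applies.
\end{proof}

The three consequence relations of \S\ref{sec:models} are all different. Corollary~\ref{cor:sheaf} and Theorem~\ref{thm:fixed} separate $\SH$ from $\KK$. To separate $\vdash$ from $\SH$, take a base type $Q$, a constant of type $(Q\to0)\to0$, and the equation $\tru=\fls$ in the context $x:Q$. In a topos the equation makes $Q$ initial, and the constant then makes the topos trivial. But the gluing of the identity map on $\Sub_\Set(1)$ contains a model with $Q=(\emptyset,\top)$, and there $\tru\neq\fls$ as closed terms.

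Lastly, Birkhoff's representation of finite distributive lattices, which needs no choice principle, does have a two-dimensional counterpart.

\begin{corollary}
Let $\CC$ be a small modal category in which every set $\CC(X,2)$ is finite. Then $\CC$ has a full and faithful modal functor into a Kripke category if and only if it satisfies {\rm(A)} and {\rm(B)}. Condition {\rm(B)} alone implies that it is Kripke representable.
\end{corollary}
\begin{proof}
Each object of $\EE$ has finitely many summands, so it is a finite coproduct of connected objects. Thus $\EE$ is the free completion of its connected objects under finite coproducts, and $\Sh$ is the category of all presheaves on them. Now apply Theorem~\ref{thm:topos} and its proof.
\end{proof}

\section{Related work}

\subsection*{Kripke completeness}

Completeness for arbitrary theories without sums is due to Scott \cite{Scott} for presheaves, to Mitchell and Moggi \cite{MM} for Kripke models with restricted function spaces, and to Awodey and Rabe \cite{AR} for standard models over posets. With sums but without axioms, completeness for sets was proved by Dougherty and Subrahmanyam \cite{DS}, and by Scherer \cite{Scherer} for finite sets and in the presence of the empty type. The obstruction $1+1\cong1$ is discussed in \cite{K2,Tabatabai}; it does not rule out faithful functors. Proposition~\ref{prop:prime} is modelled on Joyal's embedding theorem for coherent categories \cite[Theorem 6.3.5]{MR}.

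\subsection*{Second-order logic}

It is folklore that full function spaces in $\Set$ give the strength of higher-order logic. Allowing presheaves removes this strength when there are no sums, and \S\ref{sec:sol} shows that with a type of Booleans it removes none. Thomason \cite{Thomason} reduced second-order logic to the consequence relation of propositional modal logic over frames. There the premise must hold under all valuations, which supplies the second-order quantifier. Our premises are evaluated in a single model, and in one dimension that notion of consequence is ordinary provability. The set-theoretic input to Theorem~\ref{thm:extendible} is entirely Magidor's \cite{Magidor}.

\subsection*{Sheaves for sums}

Sites made of contexts and case distinctions were used by Fiore and Simpson \cite{FS} for definability, and by Altenkirch, Dybjer, Hofmann and Scott \cite{ADHS} for normalisation. Fiore and Simpson assume that coproducts are stable, and Katsumata \cite{Katsumata} avoids this assumption by using a different kind of logical relation. Theorem~\ref{thm:embedding} shows that every small bicartesian closed category is a full bicartesian closed subcategory of one with stable coproducts.

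The closest precedent for that theorem is due to Cockett and Lack \cite{CL01}, who embed a distributive category fully in the product of an extensive category and a distributive preorder. Our functor $N$ is built on their idea. Their result concerns products and coproducts. Exponentials and $\Box$ need the passage from the product to the gluing, and Proposition~\ref{prop:support}.

\subsection*{Cartesian closed varieties}

Johnstone \cite{J90} showed that a non-degenerate single-sorted cartesian closed variety is the two-valued collapse of a topos, that is, its subcategory of initial and well-supported objects. Garner \cite{G1,G2} classified these varieties by Boolean algebras and monoids that act on each other. Both authors allow infinitary operations. Corollary~\ref{cor:varieties} is finitary but allows any set of sorts, and the two-valued collapse is the case in which $H$ has two elements. Kavvos \cite[\S5]{K2} suggested that their work might shed light on the stable semantics, and Theorem~\ref{thm:structure} confirms this.

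\end{document}
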